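\documentclass[11pt,oneside,authoryear]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}
\begin{frontmatter}

\title{Perfect simulation of chains with unbounded variable length memory:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gallo's perfect simulation theorem for probabilistic
context trees having a reference string. The hypotheses, the algorithm and the
conclusion are the original ones. A union bound shows that the construction
started at time $0$ has a positive probability of never needing the past, and
the zero-one law for shift invariant events does the rest. No time rescaling,
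house of cards process or renewal theory is involved. We also recover the
hidden and visible regeneration schemes, and bound explicitly the expected
number of backward steps of the algorithm.
\end{abstract}

\begin{keyword}
Variable length memory chains\sep probabilistic context trees\sep coupling
from the past\sep regeneration.
\MSC 60G10
\end{keyword}

\end{frontmatter}

\section{Introduction}

We consider stochastic chains on a countable alphabet whose memory is governed
by a finite string $w$ and a function $\ell^{w}$. To draw the next symbol, one
reads the past backward up to the most recent occurrence of $w$. If $k$ symbols
have appeared since that occurrence, one reads $\ell^{w}(k)$ more symbols and
ignores the rest. The transition probabilities need not be continuous functions
of the past.

These chains were introduced by \citet{gallo2011}, together with a coupling
from the past algorithm to sample them. His main theorem says that the
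algorithm stops almost surely if the symbols of $w$ always have probability at
least $\epsilon$ and the exponential growth rate of $\ell^{w}$ is smaller than
an explicit constant $C_{\epsilon}$. It even says that a finite portion of the
past suffices to construct the whole future.

Our purpose is to give a simple proof of this theorem (Theorem \ref{main}
below). In the algorithm, some symbols appear \emph{spontaneously}, that is,
regardless of the past. Start the construction at time $0$ with no past at all.
The proof consists of three remarks.
\begin{enumerate}
\item[(i)] The construction can be blocked at time $i$ only if the spontaneous
symbols can be completed into a string of length $i$ having no context. The
probability of this event is summable in $i$.
\item[(ii)] If the first $N$ symbols are conditioned to be spontaneous, the
construction is not blocked before time $N$, and none of these probabilities
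increases. Taking $N$ large, we see that with positive probability it is never
blocked.
\item[(iii)] By ergodicity, infinitely many starting times in the past have
this property.
\end{enumerate}

Section \ref{definitions} contains the definitions. In Section
\ref{discussion} we compare the argument with earlier ones and give an example.
Section \ref{results} recalls the algorithm and states the results. The whole
proof of the main theorem is in Section \ref{proofmain}. Sections
\ref{proofcoro} and \ref{proofvisible}, on which it does not depend, derive
existence, uniqueness and the two regeneration schemes. We close with some
comments and references.

\section{Basic definitions}\label{definitions}

Let $A$ be a countable alphabet. We write $x_{m}^{n}$ for the string
$x_{m}\ldots x_{n}$, which is the empty string $\emptyset$ if $n<m$. The length
of $x$ is $|x|$, the concatenation of $y$ and $x$ is $yx$, and $x$ is called a
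\emph{suffix} of $yx$. We write $x^{j}$ for the concatenation of $j$ copies of
$x$. A \emph{past} is a string which is infinite to the left.

\subsection{Probabilistic context trees}

\begin{defi}
A \emph{context tree} is a set $\tau$ of non-empty finite strings and of pasts,
called \emph{contexts}, such that every past has exactly one suffix in $\tau$.
A \emph{probabilistic context tree} $(\tau,p)$ attaches to each $v\in\tau$ a
probability $p(\cdot|v)$ on $A$.
\end{defi}

We call a string $x$ \emph{resolved} if it has a suffix in $\tau$. This suffix
is unique and is denoted by $c_{\tau}(x)$. If $x$ is resolved, then so is $yx$,
with the same context. If $x$ is unresolved, then it is a proper suffix of some
context, namely the context of any past ending with $x$.

As usual, $p(a|c_{\tau}(\cdot))$ is taken to be a measurable function of the
past. A stationary chain ${\bf X}=(X_{i})_{i\in\Z}$ is \emph{compatible} with
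$(\tau,p)$ if, for all $a\in A$,
\[
\Prob(X_{0}=a\,|\,X_{-\infty}^{-1})=p(a|c_{\tau}(X_{-\infty}^{-1}))
\quad\text{almost surely.}
\]

We fix $0<\epsilon<1$, the case $\epsilon=1$ being trivial. A symbol $a$ is
\emph{$\epsilon$-regular} if $p(a|v)\geq\epsilon$ for all $v\in\tau$, and a
string is $\epsilon$-regular if all its symbols are. We denote by $\mathcal{E}$
the finite set of $\epsilon$-regular symbols, and put
$\alpha:=\epsilon\,\#\mathcal{E}\leq1$.

\subsection{Reference strings}

Let $w$ be a non-empty finite string. If $w$ occurs in $v$, let $m^{w}(v)$ be
the number of symbols of $v$ which follow the last occurrence of $w$.

\begin{defi}
The string $w$ is a \emph{reference string} for $\tau$, with function
$\ell^{w}:\mathbb{N}\to\mathbb{N}$, if every context $v$ in which $w$ occurs
satisfies
\begin{equation}\label{reference}
|v|\leq m^{w}(v)+|w|+\ell^{w}(m^{w}(v)).
\end{equation}
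\end{defi}

\citet{gallo2011} asks for equality in (\ref{reference}) and then extends his
results to smaller trees. The inequality covers both cases. We do not assume
that $\ell^{w}$ is monotone.

\section{Discussion and example}\label{discussion}

\subsection{Earlier proofs}

The proof of \citet[Section 6]{gallo2011} first reduces the problem to an
increasing function $\ell^{w}$. It then rescales time by $|w|$ and compares the
regeneration times on the two scales (Lemma 6.1 there). The rescaled time is
expressed through a monotone, coalescing family of auxiliary processes (Lemma
6.2), which replace the house of cards process of \citet{cff2002}. Their
returns to $0$ are studied by means of a renewal equation and a transience
estimate (Proposition 6.1). A second route is due to \citet{gg2013}, who treat
these trees as a special case of a general theorem on kernels that are locally
continuous with respect to a skeleton tree.

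We use none of these results, but we do borrow three ideas. The first is to
force a long initial stretch of spontaneous symbols and then apply a union
bound. This is how Gallo proves the transience of his auxiliary process. The
second is to consider all the completions of the spontaneous symbols, as in the
maximum context length of \citet[Section 3]{gg2013}. Strings with unknown
symbols, and the fact that revealing a symbol can only help, are also basic in
\citet{dll2025}. The third is to pass from positive probability to probability
one by ergodicity, as in \citet[Section 3]{dp2012}.

Our contribution is the remark that, once the bad events are written in terms
of completions, the union bound applies to the algorithm itself. The
intermediate constructions are then unnecessary.

\subsection{Example}\label{example}

Gallo's basic example has $A=\{1,2\}$, $w=2$ and $\ell^{w}(k)=k$. The finite
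contexts are the strings $u\,2\,1^{k}$ with $|u|=k$, so a string of length $i$
is resolved exactly when there is a $2$ among its last $\lceil i/2\rceil$
symbols. Suppose that at each time, independently, a $2$ appears spontaneously
with probability $\epsilon$. Whatever the other symbols are, the first $i$
symbols then form a resolved string, outside an event of probability
$(1-\epsilon)^{\lceil i/2\rceil}$. In the general case, a window of logarithmic
length takes the place of $\lceil i/2\rceil$, and the growth condition on
$\ell^{w}$ keeps the probabilities summable.

\section{Perfect simulation algorithm and statement of the results}
\label{results}

We recall the construction of \citet[Section 5]{gallo2011}. Cut $[0,\alpha[$
into intervals $J(a|\emptyset)$, $a\in\mathcal{E}$, of length $\epsilon$. For
each $v\in\tau$, cut $[\alpha,1[$ into intervals $J(a|v)$, $a\in A$, of length
$p(a|v)-\epsilon{\bf 1}\{a\in\mathcal{E}\}$. The \emph{update function} is
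\[
F(u,x):=
\begin{cases}
a&\text{if $a\in\mathcal{E}$ and $u\in J(a|\emptyset)$},\\
a&\text{if $x$ is resolved and $u\in J(a|c_{\tau}(x))$},\\
\star&\text{if $x$ is unresolved and $u\geq\alpha$}.
\end{cases}
\]
Let ${\bf U}=(U_{i})_{i\in\Z}$ be i.i.d.\ and uniform on $[0,1[$. If $x$ is
resolved, then $F(U_{i},x)$ has law $p(\cdot|c_{\tau}(x))$. The spontaneous
symbols are recorded by the i.i.d.\ sequence $Z_{i}:=F(U_{i},\emptyset)$, which
takes each value in $\mathcal{E}$ with probability $\epsilon$, and the value
$\star$ with probability $1-\alpha$.

The \emph{run started at $k$} computes successively
\[
x_{i}=F(U_{i},x_{k}^{i-1}),\qquad i=k,k+1,\ldots,
\]
and is \emph{blocked} at the first time $i$, if any, at which the result is
$\star$. For $k\leq n\leq+\infty$, let $R[k,n]$ be the event that it is not
blocked at any time $i\leq n$. This event depends only on $U_{k}^{n}$, and is
written $\{\mathcal{L}(U_{k}^{n})=1\}$ by Gallo. Define
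\[
\theta[m,n]:=\sup\{k\leq m: R[k,n]\text{ occurs}\},\qquad
\theta[m]:=\theta[m,m].
\]
We call $k$ a \emph{regeneration time} if $R[k,+\infty]$ occurs, and we put
$\beta:=\Prob(R[0,+\infty])$.

To sample a finite window $[m,n]$, Gallo's Algorithm 1 moves the starting time
$k$ backward from $m$ until $R[k,n]$ occurs, and returns that run. His
Algorithm 2 does the same without recomputing the symbols found in earlier
attempts. This changes nothing, since
\begin{equation}\label{consistent}
F(u,x)\neq\star\quad\Longrightarrow\quad F(u,yx)=F(u,x).
\end{equation}
Indeed, by (\ref{consistent}) and induction, a run started before $j$ and not
blocked before $j$ copies the run started at $j$ for as long as the latter is
not blocked.

\begin{theo}\label{main}\emph{(Perfect simulation; Theorem 5.1 of
\citealp{gallo2011}).}
Let $(\tau,p)$ have an $\epsilon$-regular reference string $w$ such that
\begin{equation}\label{growth}
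\limsup_{k\to\infty}\frac{\log\ell^{w}(k)}{k}<C_{\epsilon}
:=-\frac{1}{|w|}\log(1-\epsilon^{|w|}).
\end{equation}
Then there are almost surely infinitely many negative regeneration times.
Hence
\[
\Prob(\theta[m,n]>-\infty)=1\qquad\text{for all }-\infty<m\leq n\leq+\infty,
\]
and both algorithms stop almost surely on every finite window.
\end{theo}

The next three statements are made under the hypotheses of Theorem \ref{main}.
Apart from the exact values of the expectations, they are also due to
\citet{gallo2011}. Let $X_{i}$ be the symbol produced at time $i$ by the run
started at $\theta[i]$. By (\ref{consistent}), every run which produces a
symbol of $A$ at time $i$ produces $X_{i}$.

\begin{coro}\label{unique}\emph{(Existence and uniqueness).}
The chain ${\bf X}$ is stationary and compatible with $(\tau,p)$, and every
such chain has the same law as ${\bf X}$.
\end{coro}

A random subset of $\Z$ is a \emph{regeneration scheme} for ${\bf X}$ if it is
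almost surely of the form $\ldots<T_{-1}<T_{0}\leq0<T_{1}<\ldots$, and the
blocks $X_{T_{j}}^{T_{j+1}-1}$, $j\in\Z$, are independent, those with $j\neq0$
having a common law. Its \emph{mean} is $\E(T_{2}-T_{1})$.

\begin{coro}\label{hidden}\emph{(Regeneration scheme).}
The regeneration times form a regeneration scheme with mean
$1/\beta<+\infty$. Moreover, $\E|\theta[0]|=1/\beta-1$.
\end{coro}

Put $\sigma:=1+\lceil\max_{k<|w|}\ell^{w}(k)/|w|\rceil$ and $d:=\sigma|w|$. We
call $t$ a \emph{visible regeneration time} if $X_{t}^{t+d-1}=w^{\sigma}$ and
$X_{t}^{i-1}$ is resolved for every $i\geq t+d$. This event depends only on
$X_{t}^{+\infty}$.

\begin{theo}\label{visible}\emph{(Visible regeneration scheme).}
The visible regeneration times form a regeneration scheme with finite mean.
\end{theo}

\section{Proof of Theorem \ref{main}}\label{proofmain}

A \emph{completion} of $Z_{0}^{i-1}$ is a string obtained from it by replacing
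each star with an arbitrary symbol of $A$. Consider the events
\[
B_{i}:=\{\text{some completion of $Z_{0}^{i-1}$ is unresolved}\},
\qquad i\geq0.
\]
Until it is blocked, the run started at $0$ writes a completion of
$Z_{0},Z_{1},\ldots$ Therefore
\begin{equation}\label{blocked}
\{\text{the run started at $0$ is blocked at time $i$}\}
\subset\{Z_{i}=\star\}\cap B_{i}.
\end{equation}

\subsection{The probabilities $\Prob(B_{i})$ are summable}\label{step1}

By (\ref{growth}), there are constants $0<\gamma<C_{\epsilon}$ and $M\geq1$
such that $j+|w|+\ell^{w}(j)\leq Me^{\gamma j}$ for all $j\geq0$. Put
$k:=\lfloor\gamma^{-1}\log(i/M)\rfloor$, with $i$ large enough that
$0\leq k\leq i$.

An unresolved string of length $i$ cannot contain $w$ within its last $k$
symbols. Otherwise it would be a proper suffix of a context $v$ with
$m^{w}(v)\leq k$, and (\ref{reference}) would give
$i<|v|\leq Me^{\gamma k}\leq i$. Thus, on $B_{i}$, the string $w$ does not
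occur in $Z_{i-k}^{i-1}$. This window contains $\lfloor k/|w|\rfloor$ disjoint
pieces of length $|w|$, each of which is equal to $w$ with probability
$\epsilon^{|w|}$, independently of the others. Hence
\[
\Prob(B_{i})\leq(1-\epsilon^{|w|})^{\lfloor k/|w|\rfloor}
=O\big(e^{-C_{\epsilon}k}\big)=O\big(i^{-C_{\epsilon}/\gamma}\big),
\]
which is summable because $\gamma<C_{\epsilon}$.

\subsection{Time $0$ is a regeneration time with positive probability}
\label{step2}

Choose $N\geq1$ such that $\sum_{i\geq N}\Prob(B_{i})<1$. Let $S$ be the event
that $Z_{0}^{N-1}$ contains no star, so that $\Prob(S)=\alpha^{N}>0$.

Replace each star among $Z_{0},\ldots,Z_{N-1}$ with an independent, uniformly
chosen element of $\mathcal{E}$. In the resulting sequence ${\bf Z}'$, these
$N$ entries are uniform on $\mathcal{E}$, the other entries are unchanged, and
all are independent. So ${\bf Z}'$ has the law of ${\bf Z}$ given $S$. Every
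completion of $(Z')_{0}^{i-1}$ is a completion of $Z_{0}^{i-1}$, and therefore
$\Prob(B_{i}|S)\leq\Prob(B_{i})$. By (\ref{blocked}),
\begin{equation}\label{beta}
\beta\;\geq\;\Prob\Big(S\setminus\bigcup_{i\geq N}B_{i}\Big)
\;\geq\;\alpha^{N}\Big(1-\sum_{i\geq N}\Prob(B_{i})\Big)\;>\;0.
\end{equation}

\subsection{Conclusion}

The event that there are infinitely many negative regeneration times is the
decreasing limit, as $l\to\infty$, of the events
$\bigcup_{k\leq-l}R[k,+\infty]$. Its probability is thus at least $\beta>0$.
It is invariant under the shift of the i.i.d.\ sequence ${\bf U}$, so its
probability is $0$ or $1$, hence $1$. On this event,
$\theta[m,n]\geq\theta[m,+\infty]>-\infty$ for all
$-\infty<m\leq n\leq+\infty$. \qed

\section{Proofs of Corollaries \ref{unique} and \ref{hidden}}\label{proofcoro}

\subsection{Existence and uniqueness}

The symbol $X_{i}$ is a function of $U_{-\infty}^{i}$, and this function does
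not depend on $i$. So ${\bf X}$ is stationary and ergodic. By
(\ref{consistent}) we have $X_{i}=F(U_{i},X_{-\infty}^{i-1})$. Since $U_{i}$ is
independent of $X_{-\infty}^{i-1}$, the chain is compatible.

Let ${\bf Y}$ be a stationary compatible chain, taken independent of ${\bf U}$.
Keep $Y_{-\infty}^{-l-1}$, and redefine successively
$Y_{i}:=F(U_{i},Y_{-\infty}^{i-1})$ for $i\geq-l$. This does not change the law
of ${\bf Y}$. By (\ref{consistent}), $Y_{m}^{n}=X_{m}^{n}$ on
$\{\theta[m,n]\geq-l\}$, an event whose probability tends to $1$ as
$l\to\infty$. Thus ${\bf Y}$ and ${\bf X}$ have the same law. \qed

\subsection{Regeneration scheme}

One lemma will serve for both schemes. It uses two classical facts
\citep{kac1947,petersen1983}. For an invertible ergodic transformation
preserving a probability $\Prob$, and an event $V$ with $\Prob(V)>0$, the first
return map to $V$ preserves $\Prob(\cdot|V)$, and the mean return time under
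$\Prob(\cdot|V)$ is $1/\Prob(V)$.

\begin{lemma}\label{blocks}
Let ${\bf Y}$ be stationary and ergodic. Let $V_{0}$ be an event of positive
probability depending only on $Y_{0}^{+\infty}$, and let $V_{t}$ be the same
event for $Y_{t}^{+\infty}$. Assume that
\begin{enumerate}
\item[(a)] $Y_{-\infty}^{-1}$ and $Y_{0}^{+\infty}$ are independent under
$\Prob(\cdot|V_{0})$;
\item[(b)] on $V_{0}$, the occurrence of $V_{s}$ is determined by $Y_{s}^{-1}$,
for each $s<0$.
\end{enumerate}
Then $\{t:V_{t}\text{ occurs}\}$ is a regeneration scheme for ${\bf Y}$ with
mean $1/\Prob(V_{0})$.
\end{lemma}

\begin{proof}
By ergodicity, the set is almost surely unbounded in both directions. Under
$\Prob(\cdot|V_{0})$, the two facts above show that the blocks form a
stationary sequence, with mean length $1/\Prob(V_{0})$. The blocks of index
$j\geq0$ are functions of $Y_{0}^{+\infty}$, and by (b) the others are
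functions of $Y_{-\infty}^{-1}$. By (a) these two families are independent, so
by stationarity the blocks are i.i.d.\ under $\Prob(\cdot|V_{0})$.

For $k\geq0$, shifting time by $k$ maps $\{T_{0}=-k\}$ onto
$V_{0}\cap\{T_{1}>k\}$ and preserves the sequence of blocks. Summing over $k$,
we see that the law of the blocks under $\Prob$ has density
$\Prob(V_{0})(T_{1}-T_{0})$ with respect to their law under
$\Prob(\cdot|V_{0})$. This density depends only on the block of index $0$.
\end{proof}

Apply the lemma to ${\bf Y}={\bf U}$ and $V_{t}=R[t,+\infty]$. Condition (a) is
clear. Condition (b) holds because, by (\ref{consistent}), the events
$R[s,+\infty]$ and $R[s,-1]$ coincide on $R[0,+\infty]$. Each block of
${\bf X}$ is the run computed from the corresponding block of ${\bf U}$, which
proves the first assertion of Corollary \ref{hidden}.

Again by (\ref{consistent}), the smallest non-negative regeneration time equals
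$k$ if and only if $R[k,+\infty]$ occurs and $\theta[k-1]<0$. These two events
are independent, so
\[
1=\sum_{k\geq0}\beta\,\Prob(|\theta[0]|\geq k)=\beta\,(1+\E|\theta[0]|).
\]
This is the second assertion. \qed

\section{Proof of Theorem \ref{visible}}\label{proofvisible}

Let $V_{t}$ be the event that $t$ is a visible regeneration time. We check the
hypotheses of Lemma \ref{blocks} with ${\bf Y}={\bf X}$.

\emph{Positive probability.} By (\ref{reference}), for $j\geq1$ and any finite
string $y$,
\begin{equation}\label{padding}
(j-1)|w|\geq\max_{k\leq|y|}\ell^{w}(k)\quad\Longrightarrow\quad
w^{j}y\text{ is resolved},
\end{equation}
since a context ending with $w^{j}y$ then has length at most $|w^{j}y|$. In
particular, every initial segment of $www\ldots$ of length at least $d$ is
resolved. Take $N$ as in Subsection \ref{step2}, and $j\geq\sigma$ such that
$(j-1)|w|\geq\max_{k\leq N}\ell^{w}(k)$. Put $t:=-j|w|$. By independence, the
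event
\[
\{Z_{t}^{-1}=w^{j}\}\setminus\bigcup_{i\geq N}B_{i}
\]
has positive probability. On this event $X_{t}^{-1}=w^{j}$, and $X_{t}^{i-1}$
is resolved for every $i\geq t+d$. For $i\leq N$ this follows from
(\ref{padding}). For $i>N$ it holds because $X_{0}^{i-1}$ is a completion of
$Z_{0}^{i-1}$ and $B_{i}$ fails. Hence $\Prob(V_{0})=\Prob(V_{t})>0$.

\emph{Condition (a).} Let $n\geq d$. Suppose that $x_{0}^{n-1}$ begins with
$w^{\sigma}$ and that all its initial segments of length at least $d$ are
resolved. Compatibility gives
\[
\Prob(X_{0}^{n-1}=x_{0}^{n-1}\,|\,X_{-\infty}^{-1})
=G\prod_{i=d}^{n-1}p(x_{i}|c_{\tau}(x_{0}^{i-1})),
\]
where $G:=\Prob(X_{0}^{d-1}=w^{\sigma}\,|\,X_{-\infty}^{-1})$. Let $D$ be a
cylinder event for $X_{0}^{+\infty}$. Summing over those strings $x_{0}^{n-1}$
which realize $D$ and letting $n\to\infty$, we obtain
$\Prob(V_{0}\cap D\,|\,X_{-\infty}^{-1})=G\,Q(D)$, where $Q(D)$ is not random.
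This factorization gives (a).

\emph{Condition (b).} Let $s<0$. On $V_{0}$, the string $X_{s}^{i-1}$ is
resolved for every $i\geq d$, because its suffix $X_{0}^{i-1}$ is. The other
requirements of $V_{s}$ involve only $X_{s}^{d-1}=X_{s}^{-1}w^{\sigma}$. \qed

\section{Final comments and references}

Corollary \ref{hidden} and (\ref{beta}) give an explicit bound on the expected
number of backward steps, a quantity which \citet[Section 9]{gallo2011}
estimates by simulation. Whenever $\sum_{i\geq N}\Prob(B_{i})\leq1/2$,
\[
\E|\theta[0]|\leq2\alpha^{-N}-1.
\]
In the example of Subsection \ref{example}, we have
$\Prob(B_{i})=(1-\epsilon)^{\lceil i/2\rceil}$, and one may take $N=2j-1$ for
any $j$ such that $(1-\epsilon)^{j}\leq\epsilon/4$. We do not claim that the
bound is sharp.

\begin{obs}
In Sections \ref{proofmain} and \ref{proofcoro}, the reference string serves
only to ensure that $\alpha>0$ and $\sum_{i}\Prob(B_{i})<+\infty$. The
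conclusions of Theorem \ref{main} and of its two corollaries therefore hold for
every probabilistic context tree with these two properties.
\end{obs}

For instance, a given string of length $i$ is a completion of $Z_{0}^{i-1}$
with probability at most $(1-\alpha+\epsilon)^{i}$. If $n_{i}$ is the number of
unresolved strings of length $i$, it is thus enough that $\alpha>0$ and
$\sum_{i}n_{i}(1-\alpha+\epsilon)^{i}<+\infty$. When $A=\mathcal{E}$, this
covers the condition $\limsup_{i}n_{i}^{1/i}<[1-(\#A-1)\epsilon]^{-1}$, under
which \citet[Section 3]{fgp2020} prove uniqueness and weak Bernoullicity. Their
general criterion, for positive kernels on a finite alphabet, is close in
spirit to the summability used here. It asks in particular that the contexts of
the chain reach back beyond time $0$ only finitely often.

Context trees go back to \citet{rissanen1983}, and coupling from the past to
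\citet{pw1996}. The method was brought to chains of infinite order by
\citet{cff2002}, and the proof of Corollary \ref{unique} is their standard
argument. The replacement of finitely many stars in Subsection \ref{step2} is a
version of the finite energy argument of percolation theory \citep{ns1981}.
Lemma \ref{blocks} is of a known type, and we refer to \citet{fz2013} for a
general study of regeneration times which depend on the future. A relation
between a survival probability and a renewal mean, analogous to Corollary
\ref{hidden}, appears for rumor processes in \citet{ggjr2014}.

\begin{thebibliography}{99}

\bibitem[Comets et~al.(2002)]{cff2002}
Comets, F., Fern\'andez, R., Ferrari, P.A., 2002. Processes with long memory:
regenerative construction and perfect simulation. Ann. Appl. Probab. 12,
921--943.

\bibitem[De~Santis et~al.(2025)]{dll2025}
De Santis, E., Laxa, K., L\"ocherbach, E., 2025. A new look at perfect
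simulation for chains with infinite memory. arXiv:2510.24996.

\bibitem[De~Santis and Piccioni(2012)]{dp2012}
De Santis, E., Piccioni, M., 2012. Backward coalescence times for perfect
simulation of chains with infinite memory. J. Appl. Probab. 49, 319--337.
Section numbers refer to the preprint, \emph{A general framework for perfect
simulation of long memory processes}, arXiv:1004.0113.

\bibitem[Ferreira et~al.(2020)]{fgp2020}
Ferreira, R.F., Gallo, S., Paccaut, F., 2020. Non-regular $g$-measures and
variable length memory chains. Nonlinearity 33. arXiv:1907.02442.

\bibitem[Foss and Zachary(2013)]{fz2013}
Foss, S., Zachary, S., 2013. Stochastic sequences with a regenerative structure
that may depend both on the future and on the past. Adv. Appl. Probab. 45,
1083--1110.

\bibitem[Gallo(2011)]{gallo2011}
Gallo, S., 2011. Chains with unbounded variable length memory: perfect
simulation and a visible regeneration scheme. Adv. Appl. Probab. 43, 735--759.
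Numbering refers to the preprint arXiv:0907.2150.

\bibitem[Gallo and Garcia(2013)]{gg2013}
Gallo, S., Garcia, N.L., 2013. Perfect simulation for locally continuous chains
of infinite order. Stochastic Process. Appl. 123, 3877--3902. arXiv:1103.2058.

\bibitem[Gallo et~al.(2014)]{ggjr2014}
Gallo, S., Garcia, N.L., Vargas Junior, V., Rodr\'iguez, P.M., 2014. Rumor
processes on $\mathbb{N}$ and discrete renewal processes. J. Stat. Phys. 155,
591--602. arXiv:1401.0841.

\bibitem[Kac(1947)]{kac1947}
Kac, M., 1947. On the notion of recurrence in discrete stochastic processes.
Bull. Amer. Math. Soc. 53, 1002--1010.

\bibitem[Newman and Schulman(1981)]{ns1981}
Newman, C.M., Schulman, L.S., 1981. Infinite clusters in percolation models.
J. Stat. Phys. 26, 613--628.

\bibitem[Petersen(1983)]{petersen1983}
Petersen, K., 1983. Ergodic Theory. Cambridge University Press.

\bibitem[Propp and Wilson(1996)]{pw1996}
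Propp, J.G., Wilson, D.B., 1996. Exact sampling with coupled Markov chains and
applications to statistical mechanics. Random Structures Algorithms 9,
223--252.

\bibitem[Rissanen(1983)]{rissanen1983}
Rissanen, J., 1983. A universal data compression system. IEEE Trans. Inform.
Theory 29, 656--664.

\end{thebibliography}

\end{document}
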